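\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Strong factorization for bundles and SNC curves]{Strong factorization for projective bundles\\ and families of SNC curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the strong factorization conjecture in characteristic zero, in every dimension, for two classes of birational maps. The first consists of the fiberwise linear maps of projective bundles which cover a strongly factorizable map of the bases. As a consequence every de Jonqui\`eres transformation of $\bP^n$ has a strong factorization.

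The second consists of all birational maps over a given base from a family of SNC curves with smooth total space to a $\bP^1$-bundle. The main step is to make a rational section of such a family regular by smooth blow-ups, without losing flatness or the SNC fibers. The general conjecture is not settled here.
\end{abstract}
\maketitle

\tableofcontents
\addtocounter{section}{-1}

\section{Introduction}

The aim of this paper is to compare smooth models of a fibration by means of blow-ups alone. Such models are usually compared through the weak factorization theorem \cite{AKMW}, \cite{W03}, which allows blow-ups and blow-downs in any order. That theorem underlies, for example, W{\l}odarczyk's work \cite{W16} on dual complexes and on resolutions with simple normal crossing (SNC) fibers. Hironaka \cite{Hir} asked for more.

Call a composition of blow-ups with smooth centers a {\it tower}. A {\it strong factorization} of a birational map $\phi:X\dashrightarrow Y$ of smooth projective varieties is a pair of towers $X\leftarrow W\to Y$ inducing $\phi$. The strong factorization conjecture asserts that one always exists (see \cite[Conjecture 0.2.1]{AKMW}).

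For surfaces this is classical. For threefolds it was proved by Tschinkel and Zhang \cite{TZ}, using Cutkosky's toroidalization \cite{C07}. In dimension at least four it is open, even for toric maps. What is known there is the local version along a valuation (Cutkosky \cite{C99}, Karu \cite{Karu}), the toric version with weighted blow-ups (Adiprasito and Pak \cite{AP}), and particular examples, such as the fans refined by the braid arrangement (Machacek \cite{Mac}).

We do not prove the general conjecture. We prove it for two classes of maps, with no bound on the dimension or on the singularities of the indeterminacy locus.

\begin{theorem}\label{A}
Let $X\to S$ and $Y\to T$ be morphisms of smooth projective varieties which are \'etale locally trivial with fiber $\bP^r$. Let $\phi:X\dashrightarrow Y$ be a birational map which covers a birational map $\psi:S\dashrightarrow T$ and is an isomorphism on the generic fibers. If $\psi$ has a strong factorization, then so does $\phi$.
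\end{theorem}

\begin{theorem}\label{B}
Let $X\to S$ be a flat morphism of smooth projective varieties whose fibers are SNC curves. Let $Y\to S$ be the projectivization of a vector bundle of rank two. Then every birational map $X\dashrightarrow Y$ over $S$ has a strong factorization.
\end{theorem}

In particular every element of the de Jonqui\`eres group of $\bP^n$ has a strong factorization. So does every birational map between $\bP^1$-bundles over nonuniruled threefolds. These and other consequences are given in Section 5.

The proof of Theorem \ref{A} is short. It uses a chain of elementary transformations \cite{Mar} and the closure of their common graph, a construction which goes back to Mustafin \cite{Mus}. In Theorem \ref{B} the singular fibers cause a difficulty. To make a rational section regular one blows up the base. Each such blow-up must be lifted to $X$ at once, and the lifting creates new nodes at which the section may again be undefined. We show that the centers and the liftings can be chosen so that the process stops. The liftings are the small resolutions of nodes familiar from \cite{dJ}. Blowing up extremal strata of codimension two is an idea of De Concini and Procesi \cite{DCP}. Toric families of SNC curves over surfaces appear as the last case of the induction in \cite{TZ}.

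Section 1 recalls the theorems that we use. In Section 2 we prove Theorem \ref{A}. In Section 3 we lift blow-ups of the base to a family of SNC curves, and in Section 4 we use the liftings to extend sections. Section 5 contains the proof of Theorem \ref{B} and the consequences. The ground field $K$ is algebraically closed of characteristic zero, and varieties are irreducible.

\section{Formulation of the resolution and factorization theorems}

\begin{enumerate}
\item {\bf Principalization} (\cite{Hir}, \cite{BM}, \cite{W05})

\begin{theorem}\label{princ}
Let $S$ be smooth, let $D\subset S$ be an SNC divisor and let $\cI\neq0$ be a sheaf of ideals. There is a sequence of blow-ups $S_{i+1}\to S_i$, starting from $(S_0,D_0)=(S,D)$, whose smooth irreducible centers $Z_i$ have SNC with $D_i$. Here $D_{i+1}$ is the reduced preimage of $D_i\cup Z_i$. At the end $\cI$ becomes the ideal of a divisor supported on the last $D_i$.
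\end{theorem}

A center of codimension one only enlarges $D_i$. Applied to a base ideal, the theorem makes any rational map to a projective variety regular.

\item {\bf Embedded desingularization of hypersurfaces} (\cite{Hir}, \cite{BM})

\begin{theorem}\label{emb}
Let $\Delta$ be a reduced hypersurface in a smooth variety. There is a sequence of blow-ups, with smooth irreducible centers of codimension at least two, after which the strict transform of $\Delta$ and the exceptional divisor form an SNC divisor. Each center lies in the strict transform of $\Delta$, which has constant multiplicity along it, and has SNC with the exceptional divisor.
\end{theorem}

\item {\bf Morphisms with one-dimensional fibers} (Danilov \cite[Theorem 1]{Dan})

\begin{theorem}\label{dan}
A projective birational morphism of smooth varieties whose fibers have dimension at most one is a composition of blow-ups with smooth centers of codimension two.
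\end{theorem}

\item {\bf Stabilization} (see Knudsen \cite{Knu})

\begin{theorem}\label{stab}
Let $X\to V$ be a proper flat family of connected nodal curves of genus zero, with three disjoint sections in its smooth locus. There is a morphism $X\to\bP^1\times V$ over $V$ which takes the sections to $0,1,\infty$ and is an isomorphism on the smooth fibers.
\end{theorem}

\item {\bf Strong factorization in low dimension} (\cite[Theorem 3]{TZ} for threefolds)

\begin{theorem}\label{three}
Every birational map of smooth projective varieties of dimension at most three has a strong factorization.
\end{theorem}
\end{enumerate}

Theorem \ref{three} is used only in Corollaries \ref{jonq} and \ref{ruled}(1).

\section{Fiberwise linear maps}

In this section we prove Theorem \ref{A}. The pull-back of a tower by a smooth morphism is a tower. We may therefore pull $X$ and $Y$ back to a common tower over $S$ and $T$, and assume that $S=T$ and $\psi$ is the identity. For the same reason we may replace $S$ by any further tower.

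\medskip
{\bf Step 1. Diagonal form.}
\'Etale locally on $S$ the map $\phi$ is given by a square matrix $A$ of size $r+1$ with nonzero determinant. Scale it so that its entries are regular and have no common factor. It is then unique up to multiplication by invertible matrices on both sides. Hence the ideals $\cI_k$ of its $k\times k$ minors descend to $S$. Principalize the product $\cI_1\cdots\cI_{r+1}$. Every $\cI_k$ becomes invertible, with zeros on one SNC divisor $D$.

Locally the ideal $\cI_1$ is now generated by one entry. Divide the pulled back matrix by this entry and clear its row and column. We get a matrix $\diag(1,A')$. Its ideal of minors of size $k+1$ is the ideal of minors of size $k$ of $A'$, so we can repeat the argument for $A'$. Thus over suitable \'etale neighborhoods $V$ we have $X_V=Y_V=\bP^r\times V$ and
$$\phi=\diag(\delta_0,\ldots,\delta_r),\qquad 1=\delta_0\mid\delta_1\mid\cdots\mid\delta_r .$$
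The product $\delta_0\cdots\delta_{k-1}$ generates $\cI_k\cI_1^{-k}$. So the $\delta_i$ are local equations of global divisors $0=G_0\leq\cdots\leq G_r$ supported on $D$.

\medskip
{\bf Step 2. The common model.}
Choose a chain of divisors
$$0=\Gamma_0<\Gamma_1<\cdots<\Gamma_N=G_r$$
which contains all the $G_i$, and in which every difference $\Gamma_l-\Gamma_{l-1}$ is a component of $D$. Let $\gamma_l$ be a local equation of $\Gamma_l$. Of any two of the functions $\delta_i,\gamma_l$, one divides the other. Put
$$\phi_l=\diag\big(\gcd(\delta_0,\gamma_l),\ldots,\gcd(\delta_r,\gamma_l)\big).$$
Then $\phi_0$ is the identity and $\phi_N=\phi$.

Let $\cJ\subset\cO_X$ be the base ideal of $\phi$. In homogeneous coordinates $x_i$ it is generated by the $\delta_ix_i$. The global ideal $\cJ_l=\cJ+\cO_S(-\Gamma_l)\cO_X$ is generated over $V$ by the components $\gcd(\delta_i,\gamma_l)x_i$ of $\phi_l$. Let $W_l$ be the blow-up of $X$ at $\cJ_1\cdots\cJ_l$. Over $V$ it is the closure of the image of $(\phi_0,\ldots,\phi_l)$ in $(\bP^r)^{l+1}\times V$.

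\begin{lemma}\label{chain}
Each $W_l\to W_{l-1}$ is a blow-up with smooth center.
\end{lemma}
\begin{proof}
It is the blow-up of the ideal $\mathcal C$ defined by $\cJ_l\cO_{W_{l-1}}=\mathcal C\cdot\cJ_{l-1}\cO_{W_{l-1}}$, where the last factor is invertible. The smoothness of the center can be checked over $V$.

Write $\gamma_l=t\gamma_{l-1}$. There is a $j$ with $1\leq j\leq r$ such that $G_i\leq\Gamma_{l-1}$ for $i<j$ and $G_i\geq\Gamma_l$ for $i\geq j$. Then
$$\phi_l\phi_{l-1}^{-1}=\diag(1,\ldots,1,t,\ldots,t),$$
with $j$ entries equal to $1$. Let $\rho:W_{l-1}\to\bP^r\times V$ be the projection given by $\phi_{l-1}$, and let $u_i$ be the homogeneous coordinates on its target. Then $\mathcal C$ is the inverse image of the ideal of the smooth subscheme
$$Z=\{t=u_0=\cdots=u_{j-1}=0\}.$$

For $m<l$ multiply the matrix $\phi_m\phi_{l-1}^{-1}$ by $\gamma_{l-1}/\gamma_m$. Its $i$-th entry becomes
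$$\frac{\gamma_{l-1}\gcd(\delta_i,\gamma_m)}{\gamma_m\gcd(\delta_i,\gamma_{l-1})}.$$
This is regular for all $i$, and is a unit for $i\geq j$. At every point of $Z$ some $u_i$ with $i\geq j$ is nonzero. So all the maps $\phi_m\phi_{l-1}^{-1}$ with $m<l$ are regular near $Z$. This means that $\rho$ is an isomorphism over a neighborhood of $Z$, and the center is isomorphic to $Z$.
\end{proof}

{\bf Step 3. Symmetry.}
The inverse map is $\diag(\delta_r/\delta_i)$, which has the form of Step 1 after the coordinates are reversed. Apply Step 2 to it, with the chain $G_r-\Gamma_{N-l}$. We obtain maps $\phi'_l$ and, by Lemma \ref{chain}, a tower $W'_N\to Y$. For $\gamma=\gamma_{N-l}$ we have
$$\delta_i\gcd(\delta_r/\delta_i,\ \delta_r/\gamma)=(\delta_r/\gamma)\gcd(\delta_i,\gamma).$$
Hence $\phi'_l\phi=\phi_{N-l}$ as projective transformations. So $W_N$ and $W'_N$ are, over $V$, the closure of the same graph with its factors listed in opposite orders. The birational map $W_N\dashrightarrow W'_N$ induced by $\phi$ is thus an isomorphism \'etale locally on $S$, and hence an isomorphism. This proves Theorem \ref{A}. \qed

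\section{Families of SNC curves and their blow-ups}

\begin{definition}
An {\it SNC family} is a flat morphism $f:X\to S$ of smooth projective varieties whose fibers are SNC curves and whose generic fiber is $\bP^1_{K(S)}$. We write $\Sing(f)$ for the set of nodes of the fibers, and call its image in $S$ the {\it discriminant}.
\end{definition}

The fibers are connected of arithmetic genus zero, so they are trees of smooth rational curves. \'Etale locally near a node, $X$ has the form
$$\{xy=t\}\subset\bA^2\times S,$$
where $t$ is a function on the base (see \cite[2.23]{dJ}). Since $X$ is smooth, $dt\neq0$. Thus $\Sing(f)$ is smooth, and the discriminant is a divisor whose \'etale local branches $\{t=0\}$ are smooth. A regular section avoids $\Sing(f)$, because $df$ is surjective along it.

\begin{definition}
A smooth subvariety $Z\subsetneq S$ is {\it compatible} with $f$ if, at each of its points, every branch of the discriminant either contains $Z$ or is transversal to it.
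\end{definition}

For such a $Z$ put $F=f^{-1}(Z)$. It is smooth except at the nodes where $t$ vanishes on $Z$. At such a node $Z=\{t=z_2=\cdots=z_c=0\}$ in suitable coordinates, and $F$ has the two smooth branches $\{x=z=0\}$ and $\{y=z=0\}$. In particular $\Sing(F)$ is \'etale over $Z$.

\begin{lemma}\label{tree}
The irreducible components of $F$ are smooth. The graph whose vertices are these components, and whose edges are the components of $\Sing(F)$, is a tree.
\end{lemma}
\begin{proof}
All components of $F$ and of $\Sing(F)$ dominate $Z$. So the graph is the quotient of the dual tree of the geometric generic fiber of $F\to Z$ by the Galois group of $K(Z)$.

The closure of a rational section of $f$ is a Cartier divisor of degree one on every fiber. If an element of the Galois group reversed an edge, it would exchange the two halves of the fiber, and this degree would be even. So no edge is reversed. The group therefore fixes a vertex in the center of the tree, and preserves the distance from it. In the quotient every other vertex has exactly one edge leading towards this vertex. Hence the quotient is a tree. In particular it has no loops, so the two branches at a point of $\Sing(F)$ lie on different components of $F$.
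\end{proof}

\begin{lemma}\label{lift}
Let $Z$ be compatible with $f$ and of codimension at least two. Let $S'\to S$ be its blow-up, and let $e$ be a local equation of the exceptional divisor. Blow up the components of $F$, or their strict transforms, one after another in any order. The result $X'\to X$ is a tower, and $X'\to S'$ is an SNC family. Moreover
\begin{enumerate}
\item $X'\to X\times_SS'$ is an isomorphism outside the preimage of $\Sing(F)$. In particular sections lift to $X'$, and disjoint sections remain disjoint.
\item Over a point of $\Sing(F)$ write $t=et'$, and suppose that the branch $\{x=z=0\}$ is blown up first. Then $X'$ is the blow-up of $X\times_SS'$ at $(x,e)$. It is covered by two charts with the equations
$$x\cdot(e/x)=e,\qquad (x/e)\cdot y=t'.$$
\item The branch which is blown up first can be prescribed independently along each component of $\Sing(F)$.
\end{enumerate}
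\end{lemma}
\begin{proof}
By flatness $X\times_SS'$ is the blow-up of the ideal $\cI_F$. This gives (1).

Near a point of $\Sing(F)$ we have $\cI_F=(xy,z)$. Blow up $(x,z)$. In the chart of $x$ the ideal $\cI_F$ becomes $x\cdot(y,z/x)$, and the second factor defines the strict transform of the other branch, which is smooth. In the remaining charts $\cI_F$ is invertible and that strict transform is absent. So the two blow-ups together are the blow-up of $(x,z)\cdot\cI_F$. Since $(x,z)=(x)+\cI_F$, this is the blow-up of $X\times_SS'$ at $(x,e)$. This proves (2), and the charts show that $X'\to S'$ is flat with nodal fibers.

Finally any orientation of the edges of a tree extends to a linear order of its vertices. So (3) follows from Lemma \ref{tree}.
\end{proof}

We call $X'\to S'$ a {\it lifting} of $f$. Its discriminant lies in the union of the exceptional divisor and the strict transform of the old discriminant.

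\begin{lemma}\label{disc}
After a sequence of liftings the discriminant is contained in an SNC divisor $D$.
\end{lemma}
\begin{proof}
Apply Theorem \ref{emb} to the discriminant $\Delta$. By induction the branches of the strict transform of $\Delta$ are smooth, so its multiplicity at a point is the number of its branches there. This number is constant along the center. Hence the center lies in every branch which it meets, and these branches stay smooth after the blow-up. The center also has SNC with the exceptional divisor. So it is compatible with the current family, and Lemma \ref{lift} applies.
\end{proof}

From now on we keep such a divisor $D$, and update it as in Theorem \ref{princ}. Every center having SNC with $D$ is compatible with the family.

\section{Extension of sections}

\begin{theorem}\label{section}
Let $f_0:X_0\to S_0$ be an SNC family whose discriminant lies in an SNC divisor $D_0$, and let $\sigma$ be a rational section. Then $\sigma$ becomes regular after a sequence of liftings whose centers in the base have SNC with the successive divisors $D$.
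\end{theorem}

The proof takes four steps. We first record the liftings by words, and then sort these words.

\medskip
{\bf Step 1. The word of a node.}
Each component $N$ of $\Sing(f_0)$ is \'etale over a component $D_N$ of $D_0$. By Lemma \ref{tree} it lies on two different components of $f_0^{-1}(D_N)$. Choose one of them. In the local form $xy=t$ along $N$ we always let $x$ be an equation of the chosen component. Then $x$ is unique up to a unit.

Let $f:X\to S$ be obtained from $f_0$ by liftings as in the theorem. We attach to each $N$ a {\it word} $w_N$. This is a finite sequence of components of $D$ whose sum is the pull-back of $D_N$. At the start $w_N=(D_N)$. When a center $Z$ is blown up, with exceptional divisor $M$, we replace each entry $C$ containing $Z$ by one of the pairs
$$(M,C)\qquad\mbox{or}\qquad(C,M).$$
Here a divisor and its strict transform have the same name. The other entries are not changed.

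\begin{lemma}\label{words}
For any choices of these pairs, made separately for each entry, the liftings can be chosen so that the following holds.

The morphism $X\to X_0\times_{S_0}S$ is an isomorphism outside the preimage of $\Sing(f_0)$. Near a point of $N\times_{S_0}S$, let $u_1,\ldots,u_m$ be local equations of the entries of $w_N$, some of which may be units, with product $t$. Put $p_j=u_1\cdots u_j$ and $p_0=1$. Then \'etale locally over this point $X$ is covered by the charts obtained by adjoining
$$x_j=x/p_{j-1},\qquad y_j=p_j/x,\qquad\mbox{where}\quad x_jy_j=u_j,\quad 1\leq j\leq m .$$
\end{lemma}
\begin{proof}
This holds for $f_0$. Suppose it holds for $f$. Every node of $f$ has the form $x_j=y_j=0$ for a unique pair $(N,j)$. This pair and the branch $\{x_j=0\}$ are locally constant along $\Sing(f)$. So each component of $\Sing(f^{-1}(Z))$ belongs to one entry of one word, and that entry contains $Z$.

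By Lemma \ref{lift}(3) we may decide for each entry which branch is blown up first. By Lemma \ref{lift}(2), the branch $x_j=0$ replaces $u_j$ by $(e,u_j/e)$. Symmetrically the branch $y_j=0$ replaces it by $(u_j/e,e)$.
\end{proof}

{\bf Step 2. Early and late entries.}
By Theorem \ref{princ} we may assume that $\sigma$ defines a morphism $\sigma_0:S\to X_0$. For this first sequence of liftings the pairs are chosen arbitrarily. By Lemma \ref{words}, the section $\sigma$ of $f$ is regular outside $\sigma_0^{-1}(\Sing(f_0))$.

Suppose that $\sigma_0(s)\in N$. The {\it local word} at $s$ is the subsequence of $w_N$ formed by the entries passing through $s$. Let $C$ be a component of $D$ through $s$, with local equation $u_C$, and let $n_C$ be the number of its occurrences in $w_N$. Since $\sigma_0^*x\cdot\sigma_0^*y=t$, we have, up to units,
$$\sigma_0^*x=\prod_C u_C^{\ell_C},\qquad \sigma_0^*y=\prod_C u_C^{n_C-\ell_C},\qquad 0\leq\ell_C\leq n_C .$$
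Call the first $\ell_C$ occurrences of $C$ {\it early} at $s$, and the others {\it late}.

If all early entries of the local word precede all late ones, then $\sigma_0^*x$ is a unit times some $p_j$. In this case $\sigma$ is regular at $s$, with values in the chart of index $\max(j,1)$.

Otherwise a late occurrence of some $A$ precedes an early occurrence of some $B$. Then $A\neq B$, $\ell_A<n_A$ and $\ell_B>0$. So both $\sigma_0^*x$ and $\sigma_0^*y$ vanish on $A\cap B$ near $s$. Hence the whole irreducible component $Z$ of $A\cap B$ through $s$ is mapped into $N$. The numbers $\ell_A$ and $\ell_B$ are locally constant along $Z$, and therefore constant. We call $Z$ a {\it conflict}. Its {\it length} is the distance, in the full word $w_N$, from the first late occurrence $\alpha$ of $A$ to the last early occurrence $\beta$ of $B$.

It remains to remove all conflicts.

\medskip
{\bf Step 3. The algorithm.}
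Choose a conflict $Z$ of maximal length and blow it up. Replace the entry $\alpha$ by $(M,A)$ and the entry $\beta$ by $(B,M)$. Choose the pairs for all other entries arbitrarily. Repeat as long as there is a conflict.

Fix a point $s\in Z$. Then $\alpha$ is the first late entry of the local word at $s$. Indeed an earlier late entry would form with $\beta$ a longer conflict. Likewise $\beta$ is the last early entry. We call $A$ the {\it left} and $B$ the {\it right} component at $s$. For every component $C$ through $s$ put
\begin{align*}
a_C&=\mbox{the number of late occurrences of $C$ before the last early entry},\\
b_C&=\mbox{the number of early occurrences of $C$ after the first late entry}.
\end{align*}
In particular $a_A\geq1$ and $b_B\geq1$.

A point $s'$ over $s$ lies on $M$, on at most one of $A$ and $B$, and on all the other components which pass through $s$.

\begin{lemma}\label{drop}
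Suppose that $s'$ lies on a conflict, and let $a'_C,b'_C$ be the numbers at $s'$. Then
$$a'_M\leq a_A-1,\qquad b'_M\leq b_B-1,$$
and $a'_C\leq a_C$, $b'_C\leq b_C$ for the other components $C$ through $s'$. If $s'\in A$, then $A$ is the left component at $s'$.
\end{lemma}
\begin{proof}
Make the replacements in the local word at $s$, keeping for the moment the occurrences of both $A$ and $B$. We still write $\alpha$ and $\beta$ for the corresponding occurrences of $A$ and $B$. Each occurrence of $A$ or $B$ acquires one adjacent copy of $M$. We have $\ell_M=\ell_A+\ell_B$, and the other numbers $\ell_C$ do not change.

Up to and including $\alpha$ there are $\ell_A+1$ occurrences of $A$ and $\ell_B-b_B$ occurrences of $B$. The copy of $M$ adjacent to $\alpha$ stands before it. So exactly $\ell_M-(b_B-1)$ copies of $M$ precede $\alpha$. They are all early, and exactly $b_B-1$ early copies follow $\alpha$.

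Strictly before $\beta$ there are $\ell_A+a_A$ occurrences of $A$ and $\ell_B-1$ occurrences of $B$. The copy of $M$ adjacent to $\beta$ stands after it. So exactly $\ell_M+(a_A-1)$ copies of $M$ precede $\beta$. Of these $a_A-1$ are late, and all the copies after $\beta$ are late.

Thus $\alpha$ is still the first late entry and $\beta$ is still the last early entry. The local word at $s'$ is obtained by deleting the occurrences of $A$, of $B$, or of both. This can only move the first late entry to the right and the last early entry to the left. The inequalities follow. If $A$ is not deleted, then $\alpha$ remains the first late entry.
\end{proof}

{\bf Step 4. Termination.}
Suppose that the algorithm does not stop. By a stratum we mean an irreducible component of an intersection of components of $D$. At each step a stratum contained in the center is dominated by three strata, and any other stratum by exactly one. The number of strata tends to infinity. By K\"onig's lemma there is a sequence of strata, one on each successive base and each dominating the preceding one, of which infinitely many lie in the centers.

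Follow the local words at the general points of these strata. They do not change when the stratum is not in the center, and we ignore those steps. We are left with an infinite sequence of steps, to each of which Lemma \ref{drop} applies.

Assume that from some step on the left component always survives. Then the right component always disappears, so $\sum_Cb_C$ decreases at every step. This is impossible. Hence the left component disappears infinitely often.

By Lemma \ref{drop}, $\max_Ca_C$ does not increase. Let $v\geq1$ be the largest value which $a_A$, for the current left component $A$, takes infinitely often. From some step on $a_A\leq v$, and so every new component has $a_M\leq v-1$. Consider
$$\Phi=\sum_C\max(a_C-v+1,\ 0).$$
From that step on new components contribute zero to $\Phi$, and the contribution of an old component never increases. Whenever $a_A=v$, the left component $A$ contributes one. It remains the left component until it disappears, and it does eventually disappear. So $\Phi$ decreases at this step or at a later one. Thus a nonincreasing sequence of nonnegative integers decreases infinitely often. This contradiction proves Theorem \ref{section}. \qed

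\section{Strong factorization for SNC families and consequences}

\begin{proposition}\label{sep}
Let $f:X\to S$ be an SNC family whose discriminant lies in an SNC divisor $D$. Let $\sigma_1,\ldots,\sigma_k$ be disjoint sections and let $\sigma$ be another rational section. There are towers $X'\to X$ and $S'\to S$ such that $X'\to S'$ is an SNC family, its discriminant lies in an SNC divisor, and $\sigma_1,\ldots,\sigma_k,\sigma$ are disjoint sections of it.
\end{proposition}
\begin{proof}
By Theorem \ref{section} and Lemma \ref{lift}(1) we may assume that $\sigma$ is regular. Let $G_j$ be the pull-back by $\sigma$ of the divisor $\sigma_j(S)$. By Lemma \ref{lift}(1) a lifting replaces $G_j$ by its pull-back. So by Theorem \ref{princ} we may assume that all $G_j$ are supported on $D$.

Let $C$ be a component of $G_j$. Blow up $X$ along the smooth center $\sigma_j(C)=\sigma(C)$. It lies in the smooth locus of $f$ and is disjoint from the other sections. Near it choose a fiber coordinate $z$ and a local equation $u$ of $C$ so that $\sigma_j$ is given by $z=0$ and $\sigma$ by $z=g$, where $u\mid g$. The chart with coordinate $z/u$ is smooth over $S$. The other chart has the equation $z\cdot(u/z)=u$. So we again have an SNC family with discriminant in $D$.

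Both sections lift to the first chart, where they are given by $z/u=0$ and $z/u=g/u$. Thus $G_j$ is replaced by $G_j-C$. After finitely many such blow-ups all $G_j$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The generic fiber of $X\to S$ is a smooth proper curve birational to $\bP^1_{K(S)}$. So $X\to S$ is an SNC family.

Cover $S$ by finitely many open sets over which $Y$ is trivial, and take the sections $0,1,\infty$ over each of them. We obtain a finite set of rational sections of $Y$, three of which are regular and disjoint near any given point of $S$. This property persists after base change. By means of the birational map we regard them also as rational sections of $X$.

Apply Lemma \ref{disc}, and then Proposition \ref{sep} to one section after another. We get towers $X'\to X$ and $S'\to S$ such that they all become disjoint sections of the SNC family $X'\to S'$. Put $Y'=Y\times_SS'$. This is a tower over $Y$.

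Near a point of $S'$ trivialize $Y'$ by three of the sections. A birational map to $Y'$ over $S'$ is determined by the images of three sections. So $X'\dashrightarrow Y'$ coincides there with the morphism of Theorem \ref{stab}. Hence $X'\to Y'$ is a birational morphism of smooth projective varieties. Its fibers lie in the fibers of $X'\to S'$, and so have dimension at most one. By Theorem \ref{dan} it is a tower. Thus $X\leftarrow X'\to Y$ is a strong factorization.
\end{proof}

\begin{corollary}\label{jonq} {\bf De Jonqui\`eres transformations.}
Let $1\leq m\leq\min(n,3)$. Let $\phi:\bP^n\dashrightarrow\bP^n$ be given in affine coordinates by
$$(x_1,\ldots,x_n)\mapsto\big(\psi(x_1,\ldots,x_m),\ g_{m+1},\ldots,g_n\big),\qquad g_i=\frac{a_ix_i+b_i}{c_ix_i+d_i},$$
where $\psi$ is any birational self-map of $\bP^m$, the coefficients $a_i,b_i,c_i,d_i$ lie in $K(x_1,\ldots,x_{i-1})$, and $a_id_i\neq b_ic_i$. Then $\phi$ has a strong factorization.
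\end{corollary}

For $m=1$ these maps form the de Jonqui\`eres group, which contains all triangular automorphisms of $\bA^n$. That case does not use Theorem \ref{three}.

\begin{proof}
Use induction on $n$. The case $n=m$ is Theorem \ref{three}. For $n>m$, blow up the center of the projection $\bP^n\dashrightarrow\bP^{n-1}$ which forgets $x_n$, in both the source and the target. This gives two $\bP^1$-bundles over $\bP^{n-1}$. The map $\phi$ covers a map of the same form in $n-1$ variables, and Theorem \ref{A} applies.
\end{proof}

\begin{corollary}\label{ruled} {\bf Ruled varieties.}
Let $Y\to T$ be the projectivization of a rank two bundle on a smooth projective variety. Every birational map $\phi:X\dashrightarrow Y$ has a strong factorization in each of the following cases.
\begin{enumerate}
\item $X\to S$ is a $\bP^1$-bundle, and $S$ and $T$ are nonuniruled smooth projective threefolds.
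\item $X\to S$ is an SNC family, and $S$ and $T$ contain no rational curves. For example they can be abelian varieties of any dimension.
\end{enumerate}
\end{corollary}
\begin{proof}
The bases are not uniruled. So $\phi$ and $\phi^{-1}$ take general fibers to fibers, and $\phi$ covers a birational map $\psi:S\dashrightarrow T$. A birational map of smooth proper curves is an isomorphism. Hence (1) follows from Theorems \ref{A} and \ref{three}.

A rational map from a smooth variety to a projective variety without rational curves is regular. So in case (2) the map $\psi$ is an isomorphism, and Theorem \ref{B} applies.
\end{proof}

\begin{corollary}\label{iter} {\bf Iterated families.}
Let $f_i:X_i\to X_{i-1}$, for $1\leq i\leq n$, be SNC families, and let $D_i\subset X_i$, for $0\leq i\leq n$, be SNC divisors. Assume that the discriminant of $f_i$ lies in $D_{i-1}$, and that $D_i$ is the union of $f_i^{-1}(D_{i-1})$ and some disjoint sections. Let $Y_n\to\cdots\to Y_0=X_0$ be a sequence of projectivizations of rank two bundles. Then every birational map $X_n\dashrightarrow Y_n$ over $X_0$ which covers birational maps $X_i\dashrightarrow Y_i$ for all $i$ has a strong factorization.
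\end{corollary}

This applies for instance to $X_i=\overline{M}_{0,i+3}$ with the forgetful maps, and $Y_i=(\bP^1)^i$.

\begin{proof}
We show by induction on $i$ that there is a common tower $R_i$ over $X_i$ and $Y_i$, whose centers on the side of $X_i$ have SNC with the union of the exceptional divisor and the strict transform of $D_i$. For $i=0$ take $R_0=X_0$.

Given $R_{i-1}$, lift $f_i$ to it by Lemma \ref{lift}, and pull back $Y_i$. Then run the proof of Theorem \ref{B}, starting Proposition \ref{sep} from the sections contained in $D_i$. Lemma \ref{disc} is not needed.

At every stage the union of $f^{-1}(D)$ and the disjoint sections is an SNC divisor, by the local form and Lemma \ref{tree}. It contains the exceptional divisor and the strict transform of $D_i$. The centers $\sigma_j(C)$ are strata of this divisor. The centers in Lemma \ref{lift} are given, in the charts of its proof, by the vanishing of some of the coordinates adapted to the total transform of this divisor. So all the centers have the required property.
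\end{proof}

\begin{remark}
The smoothness of $Y\to S$ is used in an essential way in Theorem \ref{B}. If $Y$ also has singular fibers, the blow-ups of the base which are needed for $X$ create new components in the fibers of $Y$. These need not appear in $X'$. We do not know how to make the resulting process stop in arbitrary dimension.
\end{remark}

\end{document}
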